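\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz, bm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}[2]{%
\begin{tikzpicture}[scale=0.9]
\foreach \i in {1,...,#1}{
  \draw ({90+360*\i/#1}:1) -- ({90+360*(\i-1)/#1}:1);
  \fill ({90+360*\i/#1}:1) circle (1.5pt);}
\foreach \p/\q in {#2}{\draw ({90+360*\p/#1}:1) -- ({90+360*\q/#1}:1);}
\node at (0,-1.45) {$\cE_{#1}$};
\end{tikzpicture}}

\title{Maximum spectral radius of outerplanar 3-uniform hypergraphs\\ of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $n\ge 3$, the $n$-vertex outerplanar $3$-uniform hypergraph of maximum spectral radius. Ellingham, Lu and Wang proved that for sufficiently large $n$ it is the fan, whose hyperedges are the triangles of $K_1+P_{n-1}$. We show that the fan is the unique extremal hypergraph for all $n\ge 13$, and that $13$ is best possible. For each $n$ with $6\le n\le 12$ the fan is not extremal, and we identify the unique hypergraph that is. The proof embeds an extremal hypergraph in the Farey graph and compares its Perron-Frobenius eigenvector with its mirror images.
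\end{abstract}

\section{Introduction}

A graph is \emph{outerplanar} if it has a plane drawing with every vertex on the outer face. Cvetkovi\'c and Rowlinson \cite{CR} conjectured in 1990 that $K_1+P_{n-1}$ has the largest spectral radius among outerplanar graphs of order $n$. Tait and Tobin \cite{TT} proved this for large $n$, together with the Boots-Royle-Cao-Vince conjecture that $K_2+P_{n-2}$ is extremal among planar graphs. In both results the assumption that $n$ is large has since been removed. Lin and Ning \cite{LN} proved the outerplanar statement for every $n\neq 6$, and Liu, Ning and Wang \cite{LNW} proved the planar one for every $n\ge 9$.

Ellingham, Lu and Wang \cite{ELW} introduced the corresponding problems for $3$-uniform hypergraphs, and solved the outerplanar one for sufficiently large $n$. Recently, Liu and O \cite{LO} extended that theorem to the face hypergraphs of outerplanar $k$-angulations and proved the planar conjecture of \cite{ELW}, in both cases again for sufficiently large $n$. Neither outerplanar theorem comes with an explicit threshold. In this paper, we solve the outerplanar $3$-uniform problem for all $n$.

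We use the definitions of \cite{ELW}. The \emph{shadow} of a $3$-uniform hypergraph $\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when some hyperedge contains both. We call $\cH$ \emph{outerplanar} if, in some outerplanar embedding of the shadow, each hyperedge bounds an interior triangular face. The \emph{spectral radius} $\lambda(\cH)$ is that of the adjacency tensor of Cooper and Dutle \cite{CD}. Equivalently,
\begin{equation}\label{eq:rayleigh}
\lambda(\cH)=\max_{\bm{x}\ge 0,\ \bm{x}\ne 0}\frac{P_\cH(\bm{x})}{\sum_v x_v^3},
\qquad\text{where}\quad P_\cH(\bm{x})=3\sum_{\{u,v,w\}\in E(\cH)}x_ux_vx_w .
\end{equation}
If $\cH$ is connected, then by the Perron-Frobenius theorem for tensors \cite{CD,FGH} the maximizing vector is positive and unique up to scaling. This \emph{Perron-Frobenius eigenvector} satisfies the \emph{eigenequations}
\[
\lambda(\cH)\,x_v^2=\sum_{\{v,u,w\}\in E(\cH)}x_ux_w\qquad (v\in V(\cH)).
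\]

The \emph{fan} $\cF_n$ consists of the triangles of $K_1+P_{n-1}$, and its \emph{hub} is the vertex of $K_1$. To \emph{add an ear} on an outer edge $uv$ is to add a new vertex $w$ and the hyperedge $\{u,v,w\}$. We need seven more hypergraphs, shown in Figure \ref{fig:exceptions}. We obtain $\cE_6$, $\cE_8$, $\cE_{10}$ and $\cE_{12}$ from $\cF_3$, $\cF_4$, $\cF_5$ and $\cE_6$, respectively, by adding an ear on every outer edge. We obtain $\cE_7$, $\cE_9$ and $\cE_{11}$ from $\cE_6$, $\cE_8$ and $\cE_{10}$ by adding one ear on an outer edge at the hub.

\begin{figure}[htb]
\centering
\poly{6}{0/2,2/4,0/4}\hfill
\poly{7}{0/2,0/3,3/5,0/5}\hfill
\poly{8}{0/2,2/4,4/6,0/6,0/4}\hfill
\poly{9}{0/2,0/3,3/5,5/7,0/7,0/5}\hfill
\poly{10}{0/2,2/4,4/6,6/8,0/8,0/4,0/6}\hfill
\poly{11}{0/2,0/3,3/5,5/7,7/9,0/9,0/5,0/7}\hfill
\poly{12}{0/2,2/4,4/6,6/8,8/10,0/10,0/4,4/8,0/8}
\caption{The shadows of $\cE_6,\dots,\cE_{12}$, with the hub at the top.}
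\label{fig:exceptions}
\end{figure}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is, up to isomorphism, exactly one $n$-vertex outerplanar $3$-uniform hypergraph of maximum spectral radius. It is $\cF_n$ if $n\le 5$ or $n\ge 13$, and it is $\cE_n$ if $6\le n\le 12$. For $n\ge13$ the maximum satisfies
\[
4n-12.4<\lambda(\cF_n)^3\le 4n-12.34 .
\]
\end{theorem}

Thus the fan fails for seven values of $n$, whereas for graphs it fails only for $n=6$.

The proofs in \cite{ELW,LO} first show that an extremal hypergraph is asymptotically close to a fan. We begin instead with an exact structural statement that holds for every $n$ (Lemma \ref{lem:reflect}). It comes from polarization, the classical two-point rearrangement (see \cite{BS}), combined with the well-known embedding of triangulated polygons in the Farey graph (see \cite{MOT}). A related flip of one piece of the shadow appears in \cite[Lemma 3]{ELW}. Most of our upper bounds come from weighted AM-GM inequalities, and are a form of the $\alpha$-normal labeling method of Lu and Man \cite{LM}. No computer search is used. Every numerical value below is obtained by substitution in a displayed formula.

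\section{Proof of Theorem \ref{thm:main}}

Let $\cH$ be an \emph{extremal} hypergraph, that is, an outerplanar $3$-uniform hypergraph on $n$ vertices whose spectral radius is as large as possible. Write $V=V(\cH)$, $\lambda=\lambda(\cH)$ and $\Lambda=\lambda^3$. The shadow of $\cH$ extends to a maximal outerplanar graph, whose triangles form a connected outerplanar hypergraph containing $\cH$. By the Perron-Frobenius theorem the two hypergraphs are equal. So, as observed in \cite{ELW}, every extremal hypergraph consists of the $n-2$ triangles of a triangulated polygon. For $n\le5$ the only such hypergraph is $\cF_n$. From now on we assume that $n\ge6$ and, by induction, that Theorem \ref{thm:main} holds for smaller orders.

Put $L_n=4n-12.4$ for $n\ge13$, and define $L_6,\dots,L_{12}$ by Table \ref{tab:lower}.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|l|c}
$n$ & $L_n$ & test vector for $\cE_n$ & lower bound for $\lambda(\cE_n)^3$\\ \hline
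6 & 12 & $3,2,3,2,3,2$ & 12.39\\
7 & 15.9 & $10,6,8,9,6,9,6$ & 15.95\\
8 & 20.6 & $10,6,9,6,10,6,9,6$ & 20.76\\
9 & 24 & $10,5,7,8,5,9,5,8,5$ & 24.25\\
10 & 28.3 & $10,5,8,5,9,5,9,5,8,5$ & 28.36\\
11 & 31.8 & $100,44,62,78,46,87,48,86,44,73,48$ & 31.93\\
12 & 35.7 & $100,48,77,48,100,48,77,48,100,48,77,48$ & 35.76
\end{tabular}
\caption{The entries are listed counterclockwise from the hub in Figure \ref{fig:exceptions}. For odd $n$, the second entry belongs to the last ear added.}
\label{tab:lower}
\end{table}

\begin{lemma}\label{lem:lower}
$\Lambda>L_n\ge 4n-12.4$.
\end{lemma}

\begin{proof}
For $n\le12$, substitute the vectors of Table \ref{tab:lower} in \eqref{eq:rayleigh}. For $n\ge 13$, give the path of $\cF_n$ the entries $(y_i)=(1.35,\,1.82,\,2,\dots,2,\,1.82,\,1.35)$. Give the hub the entry $\mu$, where
\[
\mu^3=3\sum_i y_iy_{i+1}-\sum_i y_i^3=4n-12.395886 .
\]
The quotient in \eqref{eq:rayleigh} then equals $\mu$.
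\end{proof}

The \emph{Farey graph} has vertex set $\mathbb{Q}\cup\{\infty\}$, where $\infty=1/0$, and reduced fractions $p/q$ and $r/s$ are adjacent when $|ps-qr|=1$. We recall its standard properties. Drawn as chords of the circle $\mathbb{R}\cup\{\infty\}$, its edges do not cross. Each edge lies in two triangles, one on each side, and the triangles fit together as a tree. The group $\mathrm{PGL}_2(\mathbb{Z})$ acts by automorphisms and is transitive on ordered triangles.

For any finite vertex set $S$, the Farey triangles contained in $S$ form an outerplanar hypergraph $\cH[S]$ on $S$. Conversely, we can lay out the triangles of $\cH$ in the Farey graph one at a time along its dual tree, so we may assume that $\cH=\cH[V]$. Let $\bm{x}$ be the Perron-Frobenius eigenvector of $\cH$, extended by zero outside $V$.

Let $uv$ be a Farey edge with triangles $uvw$ and $uvw'$. One automorphism fixes $u,v$ and swaps $w,w'$, and another fixes $w,w'$ and swaps $u,v$. We call these \emph{reflections}; they are conjugate to $z\mapsto -z$ and $z\mapsto 1/z$. The two fixed vertices of a reflection $\sigma$ cut the circle into two open arcs, its \emph{sides}, which $\sigma$ interchanges. A triangle meeting both sides has the form $\{z,\sigma z,z'\}$ with $z'$ fixed.

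\begin{lemma}\label{lem:reflect}
Let $A$ be a side of a reflection $\sigma$. If $x_v\ge x_{\sigma v}$ for some $v\in A\cap V$, then $x_u\ge x_{\sigma u}$ for all vertices $u\in A$.
\end{lemma}

\begin{proof}
For $u\in A$ put $x^*_u=\max\{x_u,x_{\sigma u}\}$ and $x^*_{\sigma u}=\min\{x_u,x_{\sigma u}\}$, and let $\bm{x}^*$ agree with $\bm{x}$ at the fixed vertices. Then $\bm{x}^*$ is a rearrangement of $\bm{x}$, so its support $V^*$ has $n$ elements. A triangle meeting both sides has the same product under $\bm{x}$ and $\bm{x}^*$. The other triangles come in pairs $T,\sigma T$. The sum of the two products in a pair does not decrease, because
\[
\prod_i\max\{a_i,b_i\}+\prod_i\min\{a_i,b_i\}\ge\prod_ia_i+\prod_ib_i\qquad(a_i,b_i\ge0).
\]
Hence $\cH[V^*]$ is also extremal, and $\bm{x}^*$ is its Perron-Frobenius eigenvector, with the same eigenvalue $\lambda$.

Suppose that $u\in A$ and $x^*_u=x_u>0$. Every Farey neighbor $w$ of $u$ lies in $A$, is fixed, or equals $\sigma u$. In each case $x^*_w\ge x_w$. Comparing the two eigenequations at $u$, we see that $\bm{x}^*$ and $\bm{x}$ agree on every hyperedge of $\cH[V^*]$ containing $u$. The shadow of $\cH[V^*]$ is maximal outerplanar, so vertices of $V^*$ that are consecutive on the circle are adjacent in it. Starting from $v$, the equality $x_u^*=x_u$ therefore spreads to all of $V^*\cap A$. On the rest of $A$ both vectors vanish.
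\end{proof}

After applying an automorphism and scaling, we may assume that $x_\infty=\lambda$ is the largest entry of $\bm{x}$, that $x_0$ is the largest entry at an integer, and that $x_1\ge x_{-1}$. The neighbors of $\infty$ are the integers, so $\infty,0,1\in V$.

We root the Farey graph at the edge $\infty0$. Each other vertex has an ordered pair of \emph{parents}. The vertices $1$ and $-1$ have parents $(\infty,0)$. If $z$ has parents $(u,v)$, then the third vertices of the other triangles on $uz$ and on $vz$ are the \emph{first child} and the \emph{second child} of $z$. They have parents $(u,z)$ and $(v,z)$, respectively. The \emph{branch} $B(z)$ consists of the vertices of $V$ among $z$, its children, their children, and so on. We say that $B(z)$ is a branch \emph{on} $(u,v)$, with \emph{apex} $z$. A branch may be empty.

List the integers as $v_1,v_2,v_3,v_4,v_5,\ldots=0,1,-1,2,-2,\ldots$\,. Put $e_1=(v_1,v_2)$, and $e_i=(v_{i-1},v_{i+1})$ for $i\ge2$. Let $B_i$ be the branch on $e_i$, let $t_i=|B_i|$, and let $d$ be the number of integers in $V$. Then
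\begin{equation}\label{eq:count}
n=1+d+\sum_i t_i .
\end{equation}

\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{enumerate}[(a)]
\item The integers in $V$ are $v_1,\dots,v_d$. For each $i$, some reflection maps $e_{i+1}$ to $e_i$ and maps $B_{i+1}$ into $B_i$. In particular, $t_1\ge t_2\ge\cdots$.
\item If $z$ has parents $(u,v)$, then $x_u\ge x_v\ge x_z$. In particular, $x_z\le x_0$ for all $z\neq\infty$.
\item If $z\in V$ has parents $(u,v)$, then the reflection that swaps $u,v$ and fixes $z$ maps the branch on $(v,z)$ into the branch on $(u,z)$.
\item If $|z|>1$ and $1/z\in V$, then $z\in V$. If $k\ge1$ and $1/(k+1)\in V$, then $-1/k\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:reflect}, with $v=1$ and with $v=0$, gives $x_z\ge x_{-z}$ for $z>0$ and $x_z\ge x_{1-z}$ for $z<1/2$. Hence $x_{v_1}\ge x_{v_2}\ge\cdots$. The required reflection is $z\mapsto-z$ for odd $i$, and $z\mapsto1-z$ for even $i$.

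(b) By induction from the root, it suffices to prove $x_v\ge x_z$. For integers $z$ this was shown in (a). Otherwise $u$ and $v$ are finite. The reflection that swaps $v,z$ and fixes $u$ also fixes the second child of $z$, so $\infty$ lies on the same side as $v$. Since $x_\infty$ is the largest entry, Lemma \ref{lem:reflect} applies to that side.

(c) By (b), Lemma \ref{lem:reflect} applies to the side containing $u$.

(d) Apply Lemma \ref{lem:reflect} to the reflections $z\mapsto1/z$ and $z\mapsto z/(z-1)$, each time with the side containing $\infty$.
\end{proof}

If $t_1=0$, then $\cH$ is the fan. To estimate $\Lambda$ we define the \emph{gain} of a branch $B$ by
\[
g(B)=\sum_{z\in B}\Bigl(\frac{3x_ux_vx_z}{\lambda}-x_z^3\Bigr),
\]
where in each term $(u,v)$ are the parents of $z$. Each hyperedge consists of a unique vertex of $V\setminus\{\infty,0\}$ together with its parents. Since $P_\cH(\bm{x})=\lambda\sum_v x_v^3$ and $x_\infty^3=\Lambda$, we obtain
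\begin{equation}\label{eq:gain}
\Lambda=g(B(1))+g(B(-1))-x_0^3 .
\end{equation}
We bound gains with the AM-GM inequality in the form
\begin{equation}\label{eq:amgm}
\frac{3x_ux_vx_z}{\lambda}\le \frac{x_u^3}{\Lambda ss'}+s\,x_v^3+s'x_z^3\qquad(s,s'>0).
\end{equation}

A nonempty branch on $(u,v)$ is a \emph{tail} if all its vertices are adjacent to $u$. For $0<\kappa\le1/2$ put
\begin{equation}\label{eq:c}
c_1(\kappa)=\frac1\kappa,\qquad c_2(\kappa)=\Bigl(1+\frac1{\sqrt\kappa}\Bigr)^2,\qquad
c_\ell(\kappa)=4\ell+\frac1\kappa+\sqrt{\frac8\kappa}-8.17\quad(\ell\ge3).
\end{equation}

\begin{lemma}\label{lem:tail}
A tail $B$ on $(u,v)$ with $\ell$ vertices satisfies $g(B)\le\kappa x_v^3+c_\ell(\kappa)x_u^3/\Lambda$ for $0<\kappa\le1/2$. Moreover, if $t_1=0$ then $\Lambda\le4n-12.34$.
\end{lemma}

\begin{proof}
Let $s_0=1-\kappa$ and $s_\ell=1$, and choose $s_1,\dots,s_{\ell-1}\in(0,1)$. Applying \eqref{eq:amgm} to the $i$th triangle of the tail with $(s,s')=(1-s_{i-1},s_i)$ gives
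\[
g(B)\le\kappa x_v^3+\frac{x_u^3}{\Lambda}\sum_{i=1}^{\ell}\frac1{(1-s_{i-1})s_i}.
\]
Write $a=\kappa^{-1/2}\ge\sqrt2$, and recall that the minimum of $p/s+q/(1-s)$ over $0<s<1$ is $(\sqrt p+\sqrt q)^2$. For $\ell\le2$ the least value of the sum is $c_\ell(\kappa)$. For $\ell=3$, taking $s_2=3/5$ and the best $s_1$ gives $(a+\sqrt{5/3})^2+5/2\le c_3(\kappa)$. For $\ell\ge4$, taking $s_2=\dots=s_{\ell-2}=1/2$ and the best $s_1,s_{\ell-1}$ gives
\[
(a+\sqrt2)^2+4(\ell-4)+(1+\sqrt2)^2\le c_\ell(\kappa).
\]

If $t_1=0$, then $B(1)$ and $B(-1)$ are tails with at least two vertices each and $n-2$ vertices in total. Since $c_\ell(1/2)\le4\ell-2.17$ for $\ell\ge2$, the last assertion follows from \eqref{eq:gain}.
\end{proof}

The next lemma disposes of large $\lambda$.

\begin{lemma}\label{lem:large}
If $t_1>0$, then $\lambda<7$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\ge7$. Let $B$ be a branch on $(u,v)$ with $t\ge1$ vertices, and put $X=x_u^3/\Lambda$. We prove by induction on $t$ that
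\begin{align}
g(B)&\le(4t-2)X+x_v^3/2,\label{eq:A}\\
g(B)&\le(4t+7)X+x_v^3/4,\label{eq:B}\\
g(B)&\le(4t-4)X+(x_u^3+x_v^3)/10.\label{eq:C}
\end{align}
Let $z$ be the apex of $B$, and let $B'$ and $B''$ be the branches on $(u,z)$ and $(v,z)$. Then
\[
g(B)=3x_ux_vx_z/\lambda-x_z^3+g(B')+g(B'').
\]
By Lemma \ref{lem:structure}, $x_v^3/\Lambda\le X$ and $|B''|\le|B'|$.

Inequality \eqref{eq:B} is trivial for an empty branch, so we may apply it to both $B'$ and $B''$. Together with $3x_ux_vx_z/\lambda\le x_z^3/2+\sqrt{2/\Lambda}\,(x_u^3+x_v^3)$, this gives
\[
g(B)\le4(t-1)X+\bigl(7/\Lambda+\sqrt{2/\Lambda}\bigr)(x_u^3+x_v^3).
\]
As $\Lambda\ge343$, \eqref{eq:C} follows.

Now let $\kappa\in\{1/2,1/4\}$. Apply \eqref{eq:A} to $B'$ and \eqref{eq:C} to $B''$, whenever these are nonempty. Then apply \eqref{eq:amgm} with $(s,s')$ equal to $(\kappa,1)$, $(\kappa,1/2)$ or $(\kappa-0.1,\,0.4)$, according to the three cases below. We get
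\begin{equation}\label{eq:cases}
g(B)-\kappa x_v^3\le
\begin{cases}
X/\kappa & \text{if } t=1,\\
(4t-6+2/\kappa)X & \text{if } t>1 \text{ and } B''=\emptyset,\\
\bigl(4t-10+2.5/(\kappa-0.1)\bigr)X & \text{if } B''\ne\emptyset.
\end{cases}
\end{equation}
This proves \eqref{eq:A} and \eqref{eq:B}, and completes the induction.

For $B=B(1)$ we have $B''=B_1\neq\emptyset$, so the last case of \eqref{eq:cases} gives $g(B(1))\le4|B(1)|-3.75+x_0^3/2$. Since $1/2\in V$, Lemma \ref{lem:structure} gives $2\in V$ and then $-1\in V$, so \eqref{eq:A} applies to $B(-1)$. Now \eqref{eq:gain} yields $\Lambda\le4n-13.75$, contrary to Lemma \ref{lem:lower}.
\end{proof}

We give the apex of each $B_i$ \emph{depth} $1$, its children depth $2$, and so on.

\begin{lemma}\label{lem:depth}
No $B_i$ contains a vertex of depth $3$ or more.
\end{lemma}

\begin{proof}
Suppose that the largest depth is $D\ge3$. By Lemma \ref{lem:large}, $\lambda<7$. Parts (a) and (c) of Lemma \ref{lem:structure} show that $1/2,1/3,\dots,1/(D+1)\in V$. Part (d) then gives $D+1\in V$ and $-1/D\in V$. Hence
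\[
t_1\ge D,\qquad t_2\ge D-1,\qquad d\ge2D+2,\qquad\text{and so}\quad n\ge4D+2\ge14 .
\]
In particular, $\lambda>3.5$. By the induction hypothesis and Lemma \ref{lem:lower}, every outerplanar $3$-uniform hypergraph $\cH'$ on $n-1$ vertices satisfies
\begin{equation}\label{eq:gap}
\Lambda-\lambda(\cH')^3>(4n-12.4)-(4n-16.34)=3.94 .
\end{equation}
We will contradict this by deleting a vertex of depth $D$.

Choose a vertex $r$ of depth $D-2$ that has a grandchild in $V$. We say that we are in Case 1 if no grandchild of $r$ in $V$ is adjacent to $r$, and in Case 2 otherwise. Let $z\in V$ be a grandchild of $r$, chosen adjacent to $r$ in Case 2, and let $(p,q)$ be its parents. Then $q$ is a child of $r$, and $p=r$ in Case 2. Each grandchild of $r$ in $V$ lies in just one hyperedge. The parents of $r$ are finite, so their entries are at most $x_0$.

We first bound $x_p$ and $x_q$. In Case 2 we have $n\ge18$. This is clear if $D\ge4$. If $D=3$, then parts (a) and (c) of Lemma \ref{lem:structure} give $2/5\in V$, and part (d) gives $5/2\in V$. So $t_1\ge4$ and $t_5\ge1$, and \eqref{eq:count} gives $n\ge1+8+4+2+3=18$. Thus $\lambda>3.9$ in Case 2.

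Still in Case 2, we claim that $x_w/x_0$ is at most $0.84$ for $w=r$, at most $0.635$ for the children of $r$, at most $0.37$ for the grandchildren adjacent to $r$, and at most $0.405$ for the other grandchildren. If not, take a vertex $w\in B(r)$ that exceeds its bound by the largest factor. The eigenequation at $w$ then contradicts the corresponding one of the inequalities
\begin{align*}
3.9(0.84)^2&>1+2(0.635)(1+0.37), & 3.9(0.37)^2&>(0.84)(0.635),\\
3.9(0.635)^2&>0.84(1+0.37)+0.405, & 3.9(0.405)^2&>0.635 .
\end{align*}

Put $(\xi,\gamma)=(1,1)$ in Case 1 and $(\xi,\gamma)=(0.84,1.37)$ in Case 2, so that $x_p\le\xi x_0$. Let $b=x_0/\lambda\le1$, write $x_r=bR$, and let $bQ_0$ be the larger of the entries at the children of $r$. The eigenequations in $B(r)$ give $R^2\le\lambda+2\gamma Q_0$ and $Q_0^2\le\gamma R+\sqrt{Q_0}$. Therefore
\[
Q_0^2\le\gamma\sqrt{\lambda+2\gamma Q_0}+\sqrt{Q_0}.
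\]
The ratio of the right side to the left side decreases with $Q_0$. It follows that $x_q\le bQ$, where $Q$ is as in the table below. (The last column is used at the end of the proof.)
\[
\begin{array}{c|c|c|c|c}
\text{Case}&\text{range of }\lambda&\xi&Q&\text{upper bound for \eqref{eq:loss}}\\ \hline
1&[3.5,\,4.6]&1&2.11&3.931\\
1&[4.6,\,7]&1&2.21&3.788\\
2&[3.9,\,4.6]&0.84&2.50&3.907\\
2&[4.6,\,7]&0.84&2.61&3.935
\end{array}
\]

Now let $\cH'=\cH[V\setminus\{z\}]$. Put
\[
W=x_z^3=x_px_qx_z/\lambda=(x_px_q/\lambda)^{3/2},\qquad \theta=W/x_q^3,\qquad \omega=(\xi Q)^{3/2}.
\]
Then $W\le b^3\omega$, and $\theta<1$ by the eigenequation at $q$. Form $\bm{x}'$ from $\bm{x}$ by deleting $x_z$ and multiplying $x_q$ by $\sqrt{1-\theta}$, and let $N'=\sum_v (x'_v)^3$. The eigenequation at $q$ and the inequality $(1-\theta)^{3/2}\ge1-\frac32\theta+\frac38\theta^2$ give
\begin{align*}
N'-P_{\cH'}(\bm{x}')/\lambda&=2W-x_q^3\bigl(2(1-\theta)^{3/2}-2+3\theta\bigr)\\
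&\le2(x_px_q/\lambda)^{3/2}-\tfrac34(x_p/\lambda)^3\ \le\ b^3\bigl(2\omega-\tfrac34\xi^3\bigr).
\end{align*}
For the last step, first replace $x_q$ by $bQ$, and note that the result increases with $x_p/\lambda$ on $[0,b]$.

Next, keeping only the hyperedges that contain $\infty$ or $0$, we have
\[
\sum_vx_v^3=\frac{P_\cH(\bm{x})}{\lambda}\ge3\bigl(x_\infty^3+x_0^3-x_0(x_1+x_{-1})\bigr)
\ge3\Lambda\Bigl(1+b^3-\frac{2b^2}{\lambda}\Bigr)\ge3\Lambda b^3\Bigl(2-\frac2\lambda\Bigr).
\]
Also $N'\ge\sum_vx_v^3-\frac52W$. So \eqref{eq:rayleigh} and Bernoulli's inequality yield
\begin{equation}\label{eq:loss}
\Lambda-\lambda(\cH')^3\le3\Lambda\,\frac{N'-P_{\cH'}(\bm{x}')/\lambda}{N'}
\le\frac{2\omega-\frac34\xi^3}{2-\frac2\lambda-\frac{5\omega}{6\lambda^3}} .
\end{equation}
In each row of the table the right side is largest at the lower end of the range of $\lambda$, where it is at most the number in the last column. All four numbers contradict \eqref{eq:gap}.
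\end{proof}

Suppose now that $t_1>0$, and let $j$ be the last index with $t_j>0$. By Lemmas \ref{lem:structure}(c) and \ref{lem:depth}, each of $B_1,\dots,B_j$ consists of its apex alone, its apex and the first child, or its apex and both children. So $\cH$ is determined by $n$ and its \emph{shape} $(t_1,\dots,t_j)$, a nonincreasing sequence in $\{1,2,3\}$.

Apply Lemma \ref{lem:structure}(c) with $z=v_{i+1}$. The reflection sends the apex of $B_i$ to $v_{i+3}$, its first child to $v_{i+5}$, and its second child to the apex of $B_{i+2}$. Together with Lemma \ref{lem:structure}(d), this gives
\begin{equation}\label{eq:admissible}
d\ge j+3,\qquad t_i\ge2\Rightarrow d\ge i+5,\qquad t_i=3\Rightarrow j\ge i+2,\qquad t_1\ge2\Rightarrow j\ge2 .
\end{equation}
The vertices $v_{j+2},\dots,v_d$ form two tails, on $(\infty,v_j)$ and $(\infty,v_{j+1})$. They have $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ vertices, where
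\[
k=n-2-\sum_{i=1}^j(1+t_i)\ge2 .
\]

With $L=L_n$, define
\begin{align*}
f_1(s,s')&=\Bigl(\sqrt{ss'}-\sqrt{1/L}\Bigr)^{-2},\\
f_2(s,s')&=(s-9.52/L)^{-1}(s'-0.23)^{-1},\\
f_3(s,s')&=\Bigl(\sqrt{(s-4/L)(s'-4/L)}-\sqrt{2/L}\Bigr)^{-2}.
\end{align*}
We use these functions only where all the displayed differences are positive. There they decrease in each of $s$, $s'$ and $L$.

\begin{lemma}\label{lem:upper}
Suppose that $t_1>0$, and let $0<\kappa,\kappa'\le1/2$. Put $\kappa_i=\kappa$ for $i<j$, and $\kappa_j=\kappa_{j+1}=\kappa'$. Then $\Lambda\le U$, where
\begin{equation}\label{eq:U}
U=f_{t_1}(1-\kappa_1,1-\kappa_2)+\sum_{i=2}^jf_{t_i}(\kappa_{i-1},1-\kappa_{i+1})
+c_{\lceil k/2\rceil}(\kappa')+c_{\lfloor k/2\rfloor}(\kappa').
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i=(u,v)$ with $i\le j$. We claim that
\begin{equation}\label{eq:edge}
3x_ux_v+g(B_i)\le s\,x_u^3+s'x_v^3+f_{t_i}(s,s').
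\end{equation}
If $g(B_i)\le\alpha x_u^3+\beta x_v^3$ with $\alpha<s$ and $\beta<s'$, then AM-GM gives \eqref{eq:edge} with $(s-\alpha)^{-1}(s'-\beta)^{-1}$ as its last term. We choose $\alpha$ and $\beta$ as follows, using $\Lambda>L$.

If $t_i=1$, then by \eqref{eq:amgm} any positive $\alpha,\beta$ with $\alpha\beta=1/L$ will do. Take $\alpha/\beta=s/s'$.

If $t_i=2$, then $B_i$ is a tail. Since $c_2(0.23)<9.52$, Lemma \ref{lem:tail} allows $\alpha=9.52/L$ and $\beta=0.23$.

If $t_i=3$, let $z$ be the apex. By Lemma \ref{lem:tail} with $\kappa=1/4$, its two children contribute at most $x_z^3/2+4(x_u^3+x_v^3)/L$ to the gain. So by \eqref{eq:amgm} we may take $\alpha=4/L+\alpha'$ and $\beta=4/L+\beta'$ for any positive $\alpha',\beta'$ with $\alpha'\beta'=2/L$. Take $\alpha'/\beta'=(s-4/L)/(s'-4/L)$.

This proves \eqref{eq:edge}. By \eqref{eq:gain}, $\Lambda$ equals the sum over $i\le j$ of the left sides of \eqref{eq:edge}, plus the gains of the two tails, minus $\sum_{i\le j+1}x_{v_i}^3$. Apply \eqref{eq:edge} with the arguments shown in \eqref{eq:U}, and apply Lemma \ref{lem:tail} with $\kappa'$ to the tails. Each $x_{v_i}^3$ receives the total coefficient $\kappa_i+(1-\kappa_i)-1=0$, and what remains is $U$.
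\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t_1=0$, then $\cH\cong\cF_n$, and $L_n<\Lambda\le4n-12.34$ by Lemmas \ref{lem:lower} and \ref{lem:tail}. This is impossible for $6\le n\le12$, and for $n\ge13$ it is the assertion of the theorem. So assume that $t_1>0$. We must show that $n\le12$ and $\cH\cong\cE_n$. By Lemmas \ref{lem:lower} and \ref{lem:upper}, a shape is excluded as soon as some choice of $\kappa,\kappa'$ gives $U\le L_n$.

First let $n\ge15$, so that $L\ge47.6$, and take $(\kappa,\kappa')=(0.43,0.35)$. The \emph{excess} of a term $f_t$ in \eqref{eq:U} is $f_t-4-4t$, and that of a term $c_\ell$ is $c_\ell-4\ell$. The total excess equals $U-4(n-2)$, so it suffices to show that it is at most $-4.4$. The two tails have excess at most $-0.53$ each. Evaluating at $L=47.6$ gives the following upper bounds for the other excesses.
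\[
\begin{array}{c|ccc}
(s,s')&t=1&t=2&t=3\\ \hline
(0.65,0.65)&-4.07&&\\
(0.57,0.57)&-2.46&-4.05&-3.33\\
(0.43,0.65)&-1.20&-1.64&\\
(0.43,0.57)&0.16&0.79&
\end{array}
\]
If $j=1$, then $t_1=1$ and the total is at most $-4.07-1.06$. If $j=2$, then $t_2\le2$ and the total is at most $-2.46-1.20-1.06$. Both are less than $-4.4$.

Let $j\ge3$. By \eqref{eq:admissible}, $t_{j-1},t_j\le2$, so $e_{j-1}$, $e_j$ and the tails together contribute at most $-3.46$. The edge $e_1$ has arguments $(0.57,0.57)$, and the $j-3$ \emph{middle} edges $e_2,\dots,e_{j-2}$ have arguments $(0.43,0.57)$. We consider three situations.

(i) Suppose that $n\ge18$. At $L=59.6$ the excesses of $f_1$ and $f_2$ at $(0.43,0.57)$ are negative, and that of $f_3$ is less than $0.8$. At $L=63.6$ all three are negative. If $n=18$, then $t_3\le2$ by \eqref{eq:count} and \eqref{eq:admissible}. So the middle edges contribute at most $0.8$, and the total is at most $-2.46+0.8-3.46<-4.4$.

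(ii) Suppose that $15\le n\le17$ and $t_2\le2$. Since $n\ge2j+4$, there are at most three middle edges. If $t_1=1$, the total is at most $-2.46+3(0.16)-3.46=-5.44$. If $t_1\ge2$, it is at most $-3.33+3(0.79)-3.46=-4.42$.

(iii) Suppose that $15\le n\le17$ and $t_2=3$. By \eqref{eq:count} and \eqref{eq:admissible}, the shape is $(3,3,1,1)$ and $n\in\{16,17\}$. Here we take $(\kappa,\kappa')=(0.43,0.28)$ instead. This gives $U<50.8<L_{16}$ and $U<52.2<L_{17}$, respectively.

Hence $n\le14$. The fourteen shapes that satisfy \eqref{eq:count} and \eqref{eq:admissible} for some $n\le14$ are listed in Table \ref{tab:upper}, each with a choice of $\kappa,\kappa'$ and the resulting values of $U$.

\begin{table}[htb]
\centering
\begin{tabular}{l|cc|ccccccccc}
\multicolumn{3}{r|}{$n$}&6&7&8&9&10&11&12&13&14\\
\multicolumn{3}{r|}{$L_n$}&12&15.9&20.6&24&28.3&31.8&35.7&39.6&43.6\\ \hline
shape&$\kappa$&$\kappa'$&\multicolumn{9}{c}{$U$, rounded up}\\ \hline
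$(1)$&--&0.35&$\cE_6$&$\cE_7$&19.9&23.8&27.7&31.5&35.3&39.1&43.0\\
$(1,1)$&0.50&0.35&&&$\cE_8$&$\cE_9$&28.2&31.7&35.3&38.8&42.4\\
$(2,1)$&0.40&0.30&&&&&28.0&31.2&34.4&37.9&41.3\\
$(2,2)$&0.50&0.30&&&&&&&34.3&36.8&39.8\\
$(1,1,1)$&0.46&0.33&&&&&$\cE_{10}$&$\cE_{11}$&35.6&39.0&42.5\\
$(2,1,1)$&0.40&0.28&&&&&&31.7&34.7&38.3&41.7\\
$(2,2,1)$&0.43&0.28&&&&&&&&38.0&40.9\\
$(3,1,1)$&0.37&0.28&&&&&&&$\cE_{12}$&38.4&41.3\\
$(3,2,1)$&0.43&0.28&&&&&&&&&42.1\\
$(1,1,1,1)$&0.46&0.28&&&&&&&35.5&39.1&42.8\\
$(2,1,1,1)$&0.43&0.28&&&&&&&&37.6&41.0\\
$(2,2,1,1)$&0.43&0.28&&&&&&&&&41.6\\
$(3,1,1,1)$&0.43&0.28&&&&&&&&&42.2\\
$(1,1,1,1,1)$&0.43&0.28&&&&&&&&&42.0
\end{tabular}
\caption{The bound \eqref{eq:U} for $n\le14$. A blank cell is ruled out by \eqref{eq:count} and \eqref{eq:admissible}. An entry $\cE_n$ means that the hypergraph with this shape and order is $\cE_n$.}
\label{tab:upper}
\end{table}

Every value of $U$ in the table is less than the number $L_n$ at the head of its column. So no shape is left for $n=13$ or $n=14$, and for $6\le n\le12$ the only hypergraph left is $\cE_n$. Since $\cH$ was an arbitrary extremal hypergraph, the theorem follows.
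\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} 436 (2012), 3268--3292.

\bibitem{CR} D. Cvetkovi\'c and P. Rowlinson, The largest eigenvalue of a graph: a survey, \emph{Linear Multilinear Algebra} 28 (1990), 3--33.

\bibitem{ELW} M. N. Ellingham, L. Lu and Z. Wang, Maximum spectral radius of outerplanar 3-uniform hypergraphs, \emph{J. Graph Theory} 100 (2022), 671--685; arXiv:2010.04624.

\bibitem{FGH} S. Friedland, S. Gaubert and L. Han, Perron-Frobenius theorem for nonnegative multilinear forms and extensions, \emph{Linear Algebra Appl.} 438 (2013), 738--749.

\bibitem{LN} H. Lin and B. Ning, A complete solution to the Cvetkovi\'c-Rowlinson conjecture, \emph{J. Graph Theory} 97 (2021), 441--450.

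\bibitem{LNW} L. Liu, B. Ning and Y. Wang, A complete solution to the Boots-Royle/Cao-Vince conjecture, arXiv:2607.19268, 2026.

\bibitem{LO} P. Liu and S. O, The maximum spectral radius of outerplanar and planar $k$-uniform hypergraphs, arXiv:2609.10660, 2026.

\bibitem{LM} L. Lu and S. Man, Connected hypergraphs with small spectral radius, \emph{Linear Algebra Appl.} 509 (2016), 206--227.

\bibitem{MOT} S. Morier-Genoud, V. Ovsienko and S. Tabachnikov, $SL_2(\mathbb{Z})$-tilings of the torus, Coxeter-Conway friezes and Farey triangulations, arXiv:1402.5536, 2014.

\bibitem{TT} M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017), 137--161.

\end{thebibliography}

\end{document}
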